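\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\di}{\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Imm}{\mathrm{Imm}}
\newcommand{\Inj}{\mathrm{Inj}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Rk}{\mathrm{Rk}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
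\numberwithin{equation}{section}

\begin{document}
\parskip=\smallskipamount

\title[Holomorphic immersions into Oka manifolds]{Failure of the h-principle for holomorphic immersions into Oka manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $2\le n\le q$. We show that the homotopy principle for holomorphic immersions of Stein $n$-manifolds holds for all Oka targets of dimension $q$ only in the general position range $q\ge 2n$. For every $q\ge2$ we construct an elliptic manifold of dimension $q$ which admits no holomorphic immersion of $\C^n$ when $2n>q$, and no holomorphic submersion from $\C^n$ when $3n\le 4q-2$. The latter answers a question of Forstneri\v c. In every dimension $m\ge6$ we also construct a Stein Oka manifold which admits no holomorphic immersion of $\C^n$ when $2n>m+1$.
\end{abstract}

\maketitle

\section{Introduction and results}

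A formal immersion of a manifold $X$ into a manifold $Y$ is a continuous map $f:X\to Y$ together with an injective bundle map $TX\to f^*TY$. Immersions $X\to Y$ satisfy the h-principle if every formal immersion can be deformed, through formal immersions, to a genuine one. By the theorem of Smale and Hirsch \cite{Hi} this is the case for all smooth manifolds with $\dim X<\dim Y$.

In the holomorphic problem the bundle maps are complex linear, and one has to make sure that there are enough holomorphic maps $X\to Y$ to begin with. The natural assumptions are that $X$ is Stein and that $Y$ is an {\it Oka manifold}: every holomorphic map to $Y$ from a neighborhood of a compact convex set $Q\subset\C^N$ is a uniform limit on $Q$ of entire maps $\C^N\to Y$. Holomorphic maps $X\to Y$ then satisfy all forms of the Oka principle \cite[Theorem 5.4.4]{F4}. The basic examples are Gromov's {\it elliptic} manifolds \cite{G2}. These carry a dominating spray, that is, a holomorphic map to $Y$ from a vector bundle over $Y$ which sends the origin of the fiber over each $y$ to $y$ and whose restriction to that fiber is a submersion at the origin. For the simplest target, Eliashberg and Gromov (\cite{EG}, \cite[\S2.1.5]{G1}) proved:

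{\it Holomorphic immersions of a Stein manifold of dimension $n$ into $\C^q$ satisfy the h-principle whenever $q>n$.}

Kolari\v c \cite{Ko} added approximation and holomorphic parameters. Forstneri\v c proved the h-principle for submersions of Stein manifolds to lower dimensional Euclidean spaces \cite{F1}, projective spaces, tori and complements of algebraic sets of codimension at least two in $\C^q$ \cite{F2}. He asked whether the approximation property behind these results holds for all subelliptic targets, a class which contains the elliptic ones \cite[Problem 1]{F2}. The known cases of the h-principle for holomorphic immersions are reviewed in \cite[\S1]{F5}; the counterexamples mentioned there have a non-Stein source or a non-Oka target. For a general Oka target the h-principle follows from transversality when $\dim Y\ge2\dim X$.

We show that for $\dim X\ge2$ nothing beyond this transversality range is true, even if the source is $\C^n$ and the target is elliptic. Note that formal immersions $\C^n\to Y$ exist for all $n\le\dim Y$, and formal submersions for all $n\ge\dim Y$.

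The main idea is the following. A birational map $F$ such as $(w,z)\mapsto(w,w_1z)$ collapses a hypersurface, so the image $K=F(L)$ of a closed ball $L$ is pinched. By Riemann's extension theorem, a holomorphic map with values in $K$ lifts to $L$, unless it stays in the set where $F^{-1}$ is singular. The lifts lie in a normal family which does not depend on $F$. We choose $F$ so that every large nondegenerate member of this family acquires an unremovable singularity, such as a Whitney umbrella, when composed with $F$. Limits of large immersions must then leave $K$, and all of them can be intercepted by a subvariety of codimension two which misses $K$ (Theorem \ref{step}). The maps needed for the Oka property are passed through $F$, so they survive the removal of this subvariety. We repeat the procedure along an exhaustion of $\C^q$. The scheme of intercepting a normal family at each stage, and the growth argument which concludes it, come from Rosay and Rudin's construction of unavoidable discrete sets \cite{RR}.

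\begin{theorem}\label{main}
For every $q\ge2$ there are entire functions $g_1,g_2$ on $\C^q$ such that $A=\{g_1=g_2=0\}$ has pure codimension two, the manifold $Y=\C^q\setminus A$ is elliptic (hence Oka), and the following hold.
\begin{enumerate}
\item[(i)] There is a holomorphic immersion $\C^n\to Y$ if and only if $2n\le q$.
\item[(ii)] If $q\ge3$, there is an injective holomorphic map $\C^n\to Y$ if and only if $2n+1\le q$.
\item[(iii)] There is no holomorphic submersion $\C^n\to Y$ if $3n\le4q-2$.
\end{enumerate}
\end{theorem}

\begin{remark}
(1) Property $S_n$ of \cite{F2} implies the existence of a holomorphic submersion $\C^n\to Y$ \cite[\S2]{F2}. Problem 1 of that paper asks whether every subelliptic $Y$ has Property $S_n$ for all $n>\dim Y$. By (iii) the answer is negative in every dimension $q\ge5$.

(2) An, Du, Guo, Wang and Xie \cite{An} recently proved that a $q$-dimensional manifold is Oka if and only if each of its points is the image of a regular point of a holomorphic map from $\C^q$. By (i), such maps cannot in general be chosen without critical points. In particular, there is a closed discrete set in $\C^2$ whose complement is elliptic but contains no Fatou--Bieberbach domain.
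\end{remark}

The manifold $Y$ is not Stein, but the phenomenon persists for Stein targets.

\begin{theorem}[Stein targets]\label{stein}
Let $m=q+1\ge6$. The functions in Theorem \ref{main} can be chosen so that
\[
Z=\{(y,u,v)\in\C^q\times\C^2:\ g_1(y)u+g_2(y)v=1\}
\]
is an elliptic Stein manifold of dimension $m$ which admits a holomorphic immersion $\C^n\to Z$ if and only if $2n\le m+1$. In particular, there is no locally biholomorphic map $\C^m\to Z$.
\end{theorem}

The method does not decide the case of Stein Oka targets of dimension $2n-1$, or of dimension at most $5$. A variant of it settles the case left out of (ii).

\begin{theorem}\label{curves}
There is an Oka domain in $\C^2$ which admits no injective holomorphic map from $\C$.
\end{theorem}

\begin{corollary}\label{cor}
Let $2\le n\le q$. The h-principle for holomorphic immersions $X\to Y$ holds for all Stein manifolds $X$ of dimension $n$ and all Oka manifolds $Y$ of dimension $q$ if and only if $q\ge2n$. The same is true with elliptic in place of Oka.
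\end{corollary}

\begin{proof}
If $q<2n$, use Theorem \ref{main}(i). Let $q\ge2n$. The continuous map underlying a formal immersion is homotopic to a holomorphic map by the Oka principle. By the jet transversality theorem for Oka targets \cite[\S\S8.8--8.9]{F4} this map can be chosen to be an immersion $f$ (an injective one if $q>2n$). Any two injective bundle maps $TX\to f^*TY$ are homotopic, because $X$ has the homotopy type of a complex of dimension at most $n$ and the space of injective linear maps $\C^n\to\C^q$ is $2(q-n)$-connected.
\end{proof}

\section{Proof of main theorem}

We write $\B^n$ for the open unit ball of $\C^n$, $B(R)=\{y\in\C^q:|y|\le R\}$, and $|f|_K=\sup_K|f|$. The $r$-th largest singular value of a linear map is denoted by $\sigma_r$; it is positive exactly when the rank is at least $r$. The distance to the empty set is $+\infty$.

Among the holomorphic maps from open subsets of $\C^n$ to $\C^q$ we consider the immersions $\Imm_n$, the injective maps $\Inj_n$, the submersions $\Sub_n$, and the maps $\Rk_n$ of constant rank $n-1$. We let $\Imm_n^+$ consist of the maps $f$ for which there is a continuous $(1,0)$-form $\theta$ with $\ker df\cap\ker\theta=0$ at every point. Put $r_0=\lfloor q/2\rfloor+1$. Each of the following pairs $(\cC,r)$ consists of one of these classes and a rank:
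\begin{equation}\label{list}
\begin{gathered}
(\Imm_{r_0},r_0);\qquad (\Inj_{\lceil q/2\rceil},\lceil q/2\rceil);\\
(\Sub_n,q)\quad\text{for } q\le n\le(4q-2)/3;\\
(\Rk_{r_0+1},r_0)\ \text{ and }\ (\Imm^+_{r_0+1},r_0+1)\quad\text{if } q\ge5.
\end{gathered}
\end{equation}
By Proposition \ref{models} all of them are obstructed in the sense of Definition \ref{def}. Hence the inductive step, Theorem \ref{step}, applies to those with $r\ge2$. This excludes only the pair $(\Inj_1,1)$, which occurs for $q=2$.

\begin{proof}[Proof of Theorem \ref{main}]
We construct $Y$ so that, for each pair $(\cC,r)$ in (\ref{list}) with $r\ge2$,
\begin{equation}\label{goal}
\text{every entire map $f\in\cC$ with values in $Y$ has rank $<r$ everywhere.}
\end{equation}
This gives (iii). After restricting a map to a linear subspace it also gives the nonexistence statements in (i) and (ii), since an injective holomorphic map is an immersion somewhere. The existence statements hold for every Oka manifold, as recalled in the proof of Corollary \ref{cor}.

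(1) {\bf Construction of $A$.}
Consider all pairs $(P,Q)$, where $P:\C^N\to\C^q$ is a polynomial map with coefficients in $\Q+i\Q$, $Q\subset\C^N$ is a compact convex polytope with rational vertices, and $N$ is arbitrary. Arrange them in a sequence $(P_j,Q_j)$ in which each pair occurs infinitely often.

Put $R_1=1$ and $E_1=\emptyset$. Given $R_j$ and an algebraic set $E_j$ of codimension at least two, apply Theorem \ref{step} with
\[
E=E_j,\quad R=R_j,\quad \epsilon=2^{-j},\quad (P,Q)=(P_j,Q_j),\quad Q'=j\overline{\B}{}^N.
\]
If $P_j(Q_j)\not\subset B(R_j)\setminus E_j$, we use a constant map to $B(R_j)\setminus E_j$ in place of $P_j$. We obtain $R_{j+1}\ge R_j+1$, an entire map $G_j$, and an algebraic set $A_j=\{h_j=p_j=0\}$ of pure codimension two which misses $E_j\cup B(R_j)$. Put $E_{j+1}=E_j\cup A_j$.

The sets $A_j$ are pairwise disjoint and form a locally finite family. So $A=\bigcup_jA_j$ is a closed analytic set. Its complement $Y$ contains $B(R_j)\setminus E_j$ for every $j$.

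(2) {\bf $Y$ is Oka.}
Let $f$ be a holomorphic map to $Y$ from a neighborhood of a compact convex set in $\C^N$. Choose a rational polytope $Q$ which contains this set and lies in the neighborhood. Approximate $f$ on $Q$ by a polynomial map $P$ with coefficients in $\Q+i\Q$ such that $P(Q)\subset Y$. There are arbitrarily large $j$ with $(P_j,Q_j)=(P,Q)$ and $P(Q)\subset B(R_j)\setminus E_j$. For these $j$, Theorem \ref{step}(a) gives
\[
|G_j-P|_Q<2^{-j},\qquad G_j(j\overline{\B}{}^N)\subset B(R_{j+1})\setminus E_{j+1}\subset Y.
\]
Thus $f$ can be approximated by holomorphic maps which send a given closed ball, however large, into $Y$. Apply this successively along an exhaustion of $\C^N$ by closed balls. If the errors decrease fast enough, the limit is an entire map which approximates $f$ and takes values in the open set $Y$.

(3) {\bf Proof of (\ref{goal}).}
Suppose that $f:\C^n\to Y$ belongs to $\cC$ and has rank at least $r$ at some point, which we may take to be $0$. For large $j$ let $\rho_j$ be the largest number with $f(\rho_j\B^n)\subset B(R_j+3)$. It is finite by Liouville's theorem, and $\rho_j\to\infty$. Let $\phi(x)=f(\rho_{j+1}x)$ for $x\in\B^n$. This map belongs to $\cC$ and takes values in $B(R_{j+1}+3)\setminus A_j$. For all large $j$ it satisfies
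\[
|\phi(0)|\le R_j,\qquad \dist(\phi(0),E_j)\ge2^{-j},\qquad \sigma_r(d\phi(0))\ge2^{-j},
\]
since $\dist(f(0),A)>0$ and $\rho_{j+1}\ge1$. Theorem \ref{step}(b) gives $\rho_j\ge(1-2^{-j})\rho_{j+1}$. As $\prod(1-2^{-j})>0$, the sequence $\rho_j$ is bounded, a contradiction.

(4) {\bf Two equations for $A$.}
We use Serre's construction \cite{Se}. Let $\cJ\subset\cO$ be the coherent ideal sheaf which is generated by $h_j,p_j$ near $A_j$ and equals $\cO$ off $A$. Since $A_j$ has codimension two, the Koszul sequence $0\to\cO\to\cO^2\to\cJ\to0$ of $(h_j,p_j)$ is exact near $A_j$. The sheaf $\mathcal Ext^1(\cJ,\cO)$ is supported on $A$ and the $A_j$ are disjoint, so these sequences define a global section of it. By Cartan's Theorem B the section comes from a global extension $0\to\cO\to\cV\to\cJ\to0$. At points of $A$ this extension is isomorphic to the Koszul sequence, and elsewhere it splits locally. So $\cV$ is locally free of rank two, and $\cV\cong\cO^2$ by Grauert's theorem \cite{Gra}. Hence $\cJ$ is generated by two entire functions $g_1,g_2$. Finally, $Y$ is elliptic by the following lemma.
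\end{proof}

\begin{lemma}
Let $g_1,g_2\in\cO(\C^q)$. If $Y=\C^q\setminus\{g_1=g_2=0\}$ is Oka, then it is elliptic.
\end{lemma}

\begin{proof}
We adapt the usual proof that a Stein Oka manifold is elliptic \cite[Proposition 5.6.15]{F4}. Let $g=g_i$ and
\[
W=\{(y,t,u)\in(\C^q)^3:\ g(y)=0\ \text{ or }\ y+g(y)^2u\in Y\}.
\]
We have $g(y+g(y)^2u)=g(y)(1+g(y)k(y,u))$ with $k$ entire. So $W$ contains a neighborhood of $\{g(y)=0\}$, and is therefore open. The submersion $W\to\C^{2q}$, $(y,t,u)\mapsto(y,t)$, is a trivial bundle with fiber $Y$ over $\{g\ne0\}$ and a trivial bundle with fiber $\C^q$ over $\{g=0\}$. Thus it is a stratified holomorphic fiber bundle with Oka fibers over a Stein manifold. For such a bundle, a continuous section which is holomorphic near a closed subvariety can be replaced by a holomorphic section with the same jet of any given finite order along the subvariety (\cite{F3}, \cite[Theorem 5.4.4]{F4}).

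Since $W\supset\{u=0\}$, a cut-off function gives a continuous section which equals $u=t$ near $\{t=0\}$. Hence there is a holomorphic section $u_i(y,t)=t+O(|t|^2)$. The map $s_i(y,t)=y+g_i(y)^2u_i(y,t)$ sends $Y\times\C^q$ to $Y$, with $s_i(y,0)=y$ and $\di_ts_i(y,0)=g_i(y)^2I$. So $s(y,t,t')=s_2(s_1(y,t),t')$ is a dominating spray on $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stein}]
The set $Z$ is a closed smooth hypersurface, hence Stein. The projection $\pi:Z\to Y$ is a principal $\C$-bundle, with the action generated by $V=g_2\di_u-g_1\di_v$. So $Z$ is Oka \cite[Theorem 5.6.5]{F4} and, being Stein, elliptic.

If $2n\le m+1$, then $2(n-1)\le q$ and there is an immersion $\C^{n-1}\to Y$. The pullback of the bundle $Z$ by it is trivial, which gives an immersion $\C^n\to Z$.

If $2n>m+1$, then $n\ge r_0+1$, so it suffices to exclude an immersion $\tilde f:\C^{r_0+1}\to Z$. Let $f=\pi\circ\tilde f$. The form $\omega=v\,du-u\,dv$ satisfies $\omega(V)=1$ on $Z$, so $f\in\Imm^+_{r_0+1}$ with $\theta=\tilde f^*\omega$. By (\ref{goal}) the rank of $f$ is at most $r_0$ everywhere. It is also at least $r_0$, because the fibers of $\pi$ are one-dimensional. This contradicts (\ref{goal}) for the pair $(\Rk_{r_0+1},r_0)$.
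\end{proof}

\section{Intercepting nonsingular maps with approximation on compacts}

Fix $l=\lfloor(q+1)/3\rfloor\ge1$ and write the points of $\C^q$ as $y=(w,z)\in\C^{q-l}\times\C^l$. For an $l\times l$ matrix $M$ of polynomials in $w$ put
\[
T_M(w,z)=(w,M(w)z).
\]

\begin{definition}\label{def}
A {\it class} is a set $\cC$ of holomorphic maps from open subsets of a fixed $\C^n$ to $\C^q$ which is invariant under composition with injective holomorphic maps between open subsets of $\C^n$ on the right, and with automorphisms of $\C^q$ on the left. Let $r\le\min(n,q)$ and write $x'=(x_1,\dots,x_r)$ for $x\in\C^n$. The pair $(\cC,r)$ is {\it obstructed} if there are $M$, $\alpha\in\Aut\C^q$ and $\delta>0$ such that no map $f:\B^n\to\C^q$ in $\cC$ satisfies
\begin{equation}\label{obs}
|f(x)-T_M(\alpha(x',0))|<\delta\qquad\text{for all }x\in\B^n.
\end{equation}
\end{definition}

We call finitely many polynomially convex compact sets {\it separated} if some polynomial maps them into pairwise disjoint closed discs. By the theorems of Runge and Oka--Weil, this holds if and only if the sets are pairwise disjoint and their union is polynomially convex. Two disjoint compact convex sets are separated. A separated family remains so if each member is replaced by a polynomially convex compact set in a sufficiently small neighborhood of it.

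\begin{theorem}\label{step}
Let $(\cC_\nu,r_\nu)$ be finitely many obstructed pairs, with source dimensions $n_\nu$ and with $r_\nu\ge\max(2,q/2)$. Let $E\subset\C^q$ be an algebraic set of codimension at least two, $R\ge1$ and $0<\epsilon<1$. Let $Q,Q'\subset\C^N$ be compact convex sets and let $P:\C^N\to\C^q$ be holomorphic with $P(Q)\subset B(R)\setminus E$.

Then there are a number $R'\ge R+1$, a holomorphic map $G:\C^N\to\C^q$ and polynomials $h,p$ such that $A'=\{h=p=0\}$ has codimension two at each of its points, misses $E\cup B(R)$, and has the following properties.
\begin{enumerate}
\item[(a)] $|G-P|_Q<\epsilon$ and $G(Q')\subset B(R')\setminus(E\cup A')$.
\item[(b)] If $\phi:\B^{n_\nu}\to B(R'+3)\setminus A'$ belongs to $\cC_\nu$ and
\begin{equation}\label{norm}
|\phi(0)|\le R,\quad \dist(\phi(0),E)\ge\epsilon,\quad \sigma_{r_\nu}(d\phi(0))\ge\epsilon,
\end{equation}
then $|\phi(x)|<R+3$ for $|x|\le1-\epsilon$.
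\end{enumerate}
\end{theorem}

\begin{proof}
Put $B=B(R+2)$. Choose $0<\eta<\epsilon/4$ so small that every entire map $F:\C^q\to\C^q$ with $|F-\id|_B<\eta$ satisfies
\begin{equation}\label{close}
F(B(R+1))\supset B(R),\qquad \|dF\|\le2\ \text{ on }B(R+1).
\end{equation}
When $\nu$ is understood we write $n,r$ for $n_\nu,r_\nu$.

(1) {\bf The birational map $T$.}
After a unitary change of coordinates, $\C^{q-l}\times\{0\}\not\subset E$. Choose small closed balls $U_\nu\subset\C^{q-l}$ such that $U_\nu\times\{0\}$ misses $E$ and the projections of the $U_\nu$ to the $w_1$-axis are pairwise disjoint and miss $\{|w_1|\le R+3\}$. Let $M_\nu,\alpha_\nu$ be given by Definition \ref{def}. Conjugating $T_{M_\nu}$ by an affine map of the variable $w$, and composing $\alpha_\nu$ with the same map, we may assume that
\[
\alpha_\nu(\overline{\B}{}^r\times\{0\})\subset\operatorname{int}U_\nu\times\C^l.
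\]
By the Oka--Weil theorem there is a polynomial matrix $M$ which is as close as we wish to $I$ on $\{|w|\le R+3\}$ and to $M_\nu$ on $U_\nu$. So we may assume that $\det M\ne0$ on $\{|w|\le R+3\}$, that $|T_M-\id|_{B(R+3)}<\eta/4$, and that for some $\delta>0$ and all $\nu$ the triple $M,\alpha_\nu,\delta$ satisfies Definition \ref{def} for $(\cC_\nu,r_\nu)$. Choose $\rho>0$ so small that $T_M$ maps the sets $C_\nu=U_\nu\times\rho\overline{\B}{}^l$ into the complement of $E$.

Let $T=T_M+c$, where $c=(c',c'')\in\C^{q-l}\times\C^l$ is small and generic, and put $E'=T^{-1}(E)$. Then $|T-\id|_{B(R+3)}<\eta/2$ and $E'$ misses all $C_\nu$. The variety $\{(y,c):T_M(y)+c\in E\}$ is isomorphic to $\C^q\times E$, so its fiber $E'$ over a generic $c$ has dimension at most $q-2$. Put $a(w,z)=\det M(w-c')$. This polynomial has no zeros on $B$, and $T$ maps $T^{-1}(\{a\ne0\})$ biholomorphically onto $\{a\ne0\}$.

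(2) {\bf The ball $L$.}
The map $T^{-1}\circ P$ is holomorphic near $Q$ and avoids $E'$. By (\ref{close}) it is $\eta/2$-close to $P$ on $Q$. The complement of an algebraic set of codimension at least two in $\C^q$ is Oka (\cite{G2}, \cite[\S5.6]{F4}). So there is a holomorphic map $G_0:\C^N\to\C^q\setminus E'$ with $|G_0-P|_Q<\eta$. Fix a closed ball $L\supset B\cup G_0(Q')$.

Let $\cG_\nu$ be the set of all holomorphic maps $\psi:\B^n\to L$ such that
\begin{equation}\label{G}
\begin{gathered}
|\psi(0)|\le R+1,\qquad \dist(T(\psi(0)),E)\ge\epsilon/2,\\
\sigma_r(d\psi(0))\ge\epsilon/2,\qquad \max_{|x|\le1-\epsilon}|\psi(x)|\ge R+2.
\end{gathered}
\end{equation}
By Montel's theorem $\cG_\nu$ is compact in the compact-open topology.

(3) {\bf Walls.}
Each $\psi\in\cG_\nu$ is nonconstant. By the maximum principle and compactness there is $\lambda>0$ such that $\max_{|x|\le1-\epsilon/2}|\psi(x)|\ge R+2+\lambda$ for all $\nu$ and all $\psi\in\cG_\nu$. For the subsets $I\subset\{1,\dots,q\}$ choose pairwise disjoint open spherical shells $S_I\subset\{R+2<|y|<R+2+\lambda\}$ centered at $0$. Every $\psi\in\cG_\nu$ meets all of them. Write $y_I=(y_k)_{k\in I}$.

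A {\it wall} is a set $W=\Delta\cap\{\xi=0\}$, where $\Delta\subset\C^q$ is a closed ball and $\xi:\C^q\to\C^r$ is a surjective affine map. We say that $\psi$ {\it crosses} $W$ if there is $x\in\B^n$ such that $\psi(x)\in\operatorname{int}\Delta$, $\xi(\psi(x))=0$, and $\xi\circ\psi$ is a submersion at $x$. This is an open condition on $(\psi,\xi)$.

Let $\psi\in\cG_\nu$. There is $I$ with $|I|=r$ such that $\psi_I$ is a submersion at $0$, and $\psi(0)\notin E'$. By the identity principle, the nonempty open set $\psi^{-1}(S_I)$ contains a point $x$ at which $\psi_I$ is a submersion and $\psi(x)\notin E'$. So $\psi$ crosses a wall with $\Delta\subset S_I\setminus E'$ and $\xi(y)=y_I-\psi_I(x)$. By compactness there are finitely many such walls $W_i=\Delta_i\cap\{\xi_i=0\}$, each labelled by an index $\nu$, such that every $\psi\in\cG_\nu$ crosses a wall labelled $\nu$. This remains true after small perturbations of the $\xi_i$.

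Walls with different sets $I$ lie in different shells, and walls with the same $I$ are parallel. Perturbing the constant terms we therefore make the walls pairwise disjoint. Since $r_\nu\ge q/2$, a further small perturbation ensures that any two of the affine spaces $V_i=\{\xi_i=0\}$ have at most one common point.

We claim that $S=B\cup\bigcup W_i$ is polynomially convex. Suppose that $y\notin S$ lies on no $V_i$ except possibly $V_k$. Since $B\cup W_k$ is polynomially convex, there is a polynomial $e$ with $e(y)=1>|e|_{B\cup W_k}$. Multiply a high power of $e$ by a polynomial which equals $1$ at $y$ and vanishes on all $V_i$, $i\ne k$. This shows that $y$ is not in the hull $\widehat S$. So $\widehat S\setminus S$ is finite. It is then empty, because by the Oka--Weil theorem the characteristic function of an isolated point of $\widehat S$ is a uniform limit of polynomials on $\widehat S$.

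Consequently, for small $\tau>0$ the ball $B$ and the convex sets
\[
D_i=\Delta_i\cap\{|\xi_i|\le\tau\}
\]
are separated. For small $\tau$ we also have the following.

$(*)$ {\it For every $\psi\in\cG_\nu$ there are a wall $W_i$ labelled $\nu$ and an injective holomorphic map $\chi:\B^n\to\B^n$ with relatively compact image such that $\psi(\chi(x))\in D_i$ and $\xi_i(\psi(\chi(x)))=\tau x'$ for all $x\in\B^n$.}

Indeed, complete $\xi_i\circ\psi$ by $n-r$ affine functions to a coordinate system centered at a crossing point, and let $\chi(x)$ be the point with coordinates $\tau x$. By the inverse function theorem this works for all maps in a neighborhood of $\psi$ and all $\tau$ below a common bound. Finitely many such neighborhoods cover $\cG_\nu$. We now fix $\tau$.

(4) {\bf Placing a singularity on each wall.}
Let $W_i$ be labelled $\nu$. Complete $\xi_i$ to affine coordinates $(\xi_i,\zeta_i)$ on $\C^q$. Choose points $b_i\in\rho\B^l$ with distinct first coordinates. For $\kappa>0$ define automorphisms of $\C^q$ by
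\begin{gather*}
\gamma_i(w,z)=(w,b_i+\kappa z),\qquad \Gamma_i(w,z)=(w,M(w)b_i+\kappa z)+c,\\
\beta_i(y)=\gamma_i\big(\alpha_\nu(\xi_i(y)/\tau,\kappa\zeta_i(y))\big).
\end{gather*}
Then $T\circ\gamma_i=\Gamma_i\circ T_M$, and hence
\[
\Gamma_i^{-1}\circ T\circ\beta_i=T_M\circ\alpha_\nu(\xi_i/\tau,\kappa\zeta_i).
\]
Fix $\kappa$ so small that the right hand side is $\delta/4$-close to $T_M\circ\alpha_\nu(\xi_i/\tau,0)$ on $D_i$, that $\beta_i(D_i)\subset C_\nu$, and that the coordinate $z_1$ maps the sets $\beta_i(D_i)$ into pairwise disjoint closed discs. The sets $B,C_\nu$ are separated by $w_1$. It follows that $B$ and the sets $\beta_i(D_i)$ are separated. Moreover, all $D_i$ and $\beta_i(D_i)$ miss $E'$.

Lemma \ref{AL} below gives $\Phi\in\Aut\C^q$ which fixes $E'$ pointwise and approximates the identity on $B$ and $\beta_i$ on $D_i$. Put $F=T\circ\Phi$. Then $F^{-1}(E)=E'$. If the approximation is good enough, then $|F-\id|_B<\eta$ and
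\[
|\Gamma_i^{-1}\circ F-T_M\circ\alpha_\nu(\xi_i/\tau,0)|_{D_i}<\delta/2.
\]
We conclude:

$(**)$ {\it If $\psi\in\cG_\nu$, then $F\circ\psi$ is not a locally uniform limit of maps $f_k:\B^n\to\C^q$ from $\cC_\nu$.}

Otherwise, with $i$ and $\chi$ from $(*)$, the maps $\Gamma_i^{-1}\circ f_k\circ\chi\in\cC_\nu$ would satisfy (\ref{obs}) for large $k$.

(5) {\bf Large maps from $\cC_\nu$ leave $F(L)$.}
Put $K=F(L)$ and $G=F\circ G_0$. Choose $R'\ge R+1$ with $K\subset\operatorname{int}B(R')$. We have
\begin{equation}\label{good}
|G-P|_Q<\epsilon,\qquad G(Q')\subset K\setminus E,\qquad B(R)\subset K.
\end{equation}
Let $\cF_\nu$ be the closure, in the compact-open topology, of the set of maps $\phi:\B^n\to B(R'+3)$ from $\cC_\nu$ which satisfy (\ref{norm}) and
\begin{equation}\label{large}
\max_{|x|\le1-\epsilon}|\phi(x)|\ge R+3.
\end{equation}
The family $\cF_\nu$ is compact, and all its members satisfy (\ref{norm}) and (\ref{large}). We claim that none of them has its image in $K$.

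Suppose that $\phi\in\cF_\nu$ and $\phi(\B^n)\subset K$. Every point of $\{a\ne0\}$ has exactly one preimage under $F$, and $a(\phi(0))\ne0$. So $F^{-1}\circ\phi$ is holomorphic outside the proper analytic set $\{a\circ\phi=0\}$ and takes values in $L$. By Riemann's theorem it extends to a holomorphic map $\psi:\B^n\to L$, and $F\circ\psi=\phi$.

We check (\ref{G}). By (\ref{close}) we have $|\psi(0)|\le R+1$ and $\sigma_r(d\psi(0))\ge\epsilon/2$. Next, $|T(\psi(0))-\phi(0)|\le|T-F|_B<\epsilon/2$, which gives the second condition. If the last condition failed, we would have $|\phi(x)|<R+2+\eta$ for $|x|\le1-\epsilon$, contrary to (\ref{large}). Thus $\psi\in\cG_\nu$, which contradicts $(**)$. The claim is proved.

(6) {\bf The subvariety $A'$.}
Let $\phi\in\cF_\nu$. The open set $\phi^{-1}(\C^q\setminus K)$ is nonempty. By (\ref{norm}) and the identity principle it contains a point $x$ such that $\rank d\phi(x)\ge2$ and $\phi(x)\notin E\cup\{a=0\}$. A polynomial which equals $1$ on the algebraic set $E\cup\{a=0\}$ can have any prescribed $1$-jet at $\phi(x)$. So there is such a polynomial $h_*$ with
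\begin{equation}\label{hit}
\phi(x)\notin K,\quad \rank d\phi(x)\ge2,\quad h_*(\phi(x))=0,\quad d(h_*\circ\phi)(x)\ne0.
\end{equation}
For fixed $h_*$, the existence of a point $x$ satisfying (\ref{hit}) is an open condition on $\phi$. Hence finitely many polynomials $h_*$ serve all $\phi\in\bigcup\cF_\nu$. Let $h$ be their product and $H=\{h=0\}$.

The closed hypersurface $H$ misses $E\cup\{a=0\}$. So $F^{-1}$ is holomorphic near $H$, and its restriction to $H$ extends to an entire map $\Psi$. Since $K\cap H=H\cap\Psi^{-1}(L)$, the compact set $K\cap H$ is polynomially convex.

Given $\phi\in\cF_\nu$, take one of the chosen factors $h_*$ and a point $x$ as in (\ref{hit}), and let $y=\phi(x)$. Choose a polynomial $e$ with $e(y)=1$ and $|e|<1$ on $K\cap H$. Let $p_*$ be the sum of $e-1$ and a small generic affine function vanishing at $y$. Then $p_*$ has no zeros on $K\cap H$ and does not vanish identically on any irreducible component of $H$. Moreover, $(h_*,p_*)\circ\phi$ vanishes and is a submersion at $x$. So every map near $\phi$ meets $\{h=p_*=0\}$. Again finitely many polynomials $p_*$ suffice. Let $p$ be their product.

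The set $A'=\{h=p=0\}$ has codimension two at each of its points and misses $E\cup K$. By (\ref{good}) it misses $B(R)$, and (a) holds. Every member of $\cF_\nu$ meets $A'$, which proves (b).
\end{proof}

The lemma used in step (4) combines the Anders\'en--Lempert theorem, in the form given by Forstneri\v c and Rosay \cite{AL,FR}, with an argument of Kaliman and Kutzschebauch \cite{KK}. We include the proof for completeness.

\begin{lemma}\label{AL}
Let $E\subset\C^q$, $q\ge2$, be an algebraic set of codimension at least two and $B$ a closed ball. Let $D_1,\dots,D_k$ be compact convex sets and $\beta_i\in\Aut\C^q$ such that $D_i$ and $\beta_i(D_i)$ miss $E$. Suppose that both families $B,D_1,\dots,D_k$ and $B,\beta_1(D_1),\dots,\beta_k(D_k)$ are separated. Then there are automorphisms of $\C^q$ which fix $E$ pointwise and are arbitrarily close to the identity on $B$ and to $\beta_i$ on $D_i$ for all $i$.
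\end{lemma}

\begin{proof}
Let $\mathfrak g$ be the Lie algebra generated by the complete polynomial vector fields which vanish on $E$. Let $y\notin E$. For generic linear coordinates $x_1,\dots,x_q$, the projection along each coordinate axis is proper on $E$ and does not map $y$ into the image of $E$. So there are polynomials $e_j$, independent of $x_j$, which vanish on $E$ but not at $y$. Suppose that $f_1,f_2$ are multiples of $e_1,e_2$ which are independent of $x_1,x_2$ respectively. Then the four fields on the left of
\[
[f_1\di_1,x_1f_2\di_2]-[x_1f_1\di_1,f_2\di_2]=f_1f_2\di_2
\]
are complete and vanish on $E$. The products $f_1f_2$ span the ideal generated by $e_1e_2$. Permuting the indices, we see that $\mathfrak g$ contains every polynomial field divisible by $e_1\cdots e_q$. Varying $y$, we obtain an ideal $J$ with zero set $E$ such that $\mathfrak g$ contains all fields with coefficients in $J$.

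Next we construct an isotopy. The hypotheses persist if $B$ and the $D_i$ are slightly enlarged, and we work with the enlarged sets. Choose $y_i\in D_i$ and a smooth path $\beta_{i,t}$ in $\Aut\C^q$ from the identity to $\beta_i$. The complement of $B\cup E$ is connected. After composing with paths of translations we may therefore assume that for each $t$ the points $\beta_{i,t}(y_i)$ are distinct and lie outside $B\cup E$. First contract $D_i$ by homotheties into a small neighborhood of $y_i$. Then move it by $\beta_{i,t}$. Finally undo the contraction inside $\beta_i(D_i)$, using the homotheties conjugated by $\beta_i$. Keep $B$ fixed throughout. The union of $B$ and a finite set is polynomially convex and the time interval is compact. So, if the contraction is strong enough, at every time the images of the $D_i$ miss $E$ and form a separated family with $B$.

At each time the velocity field of this isotopy is holomorphic near a polynomially convex compact set, and vanishes near its intersection with $E$. By Cartan's Theorem B and the Oka--Weil theorem it can be approximated there by polynomial fields with coefficients in $J$, which belong to $\mathfrak g$. The flow of a field in $\mathfrak g$ is, where it is defined, a locally uniform limit of compositions of flows of the generators (\cite{FR}, \cite[\S4.8]{F4}). These compositions fix $E$ pointwise. Subdividing the time interval and composing, as in \cite{FR}, we obtain the required automorphisms.
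\end{proof}

\begin{proof}[Proof of Theorem \ref{curves}]
Let $q=2$. We claim that Theorem \ref{step} holds for the obstructed pair $(\Inj_1,1)$ if, instead of algebraic sets, $E\subset B(R)$ and $A'\subset B(R')$ are finite unions of closed round discs, all lying in distinct complex lines. Steps (1)--(3) of the proof of Theorem \ref{main} then give the required domain.

Such a set $E$ is polynomially convex, by the argument used for the walls. So $\C^2\setminus E$ is Oka by Kusakabe's theorem on complements of polynomially convex compact sets \cite{Ku}. First choose $G_0:\C^N\to\C^2\setminus E$ with $|G_0-P|_Q<\epsilon/2$ and a closed ball $L\supset B\cup G_0(Q')$. Then choose $\eta$ as before, with $\eta<\dist(G_0(Q'),E)$. Carry out steps (1), (3), (4) and (5) of the proof of Theorem \ref{step} with the empty set in place of $E$. Every point of $E\subset B(R)$ has exactly one preimage under $F$, at distance less than $\eta$ from it. So (\ref{good}) holds for the given set $E$.

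The hypothesis $r_\nu\ge2$ was used only in step (6), which we replace as follows. Each $\phi\in\cF_\nu$ has $\phi(0)\in K$ and leaves $K$. So it meets some small disc in $B(R')\setminus K$ transversally at an interior point. By compactness finitely many such discs suffice. After a small perturbation their lines are distinct from each other and from those of $E$. Let $A'$ be the union of these discs.
\end{proof}

\section{Unremovable singularities}

\begin{proposition}\label{models}
All pairs in (\ref{list}) are obstructed.
\end{proposition}

Two of the obstructions are topological and rest on the following lemma. In this section convergence means locally uniform convergence of maps whose domains exhaust $\C^n$.

\begin{lemma}\label{BU}
Let $N$ be a holomorphic $e\times k$ matrix function on $\C^n$. Suppose there is a continuous map $s:\P^{k-1}\to\C^n$ such that for every $v\in\C^k\setminus\{0\}$ the map $x\mapsto N(x)v\in\C^e$ vanishes and is a submersion at $s([v])$. Let $N_j$ be holomorphic matrix functions converging to $N$, and let $\Theta_j$ be arbitrary continuous $(k-1)\times k$ matrix functions on the same domains. Then for large $j$ there are $x$ and $v\ne0$ with $N_j(x)v=0$ and $\Theta_j(x)v=0$.
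\end{lemma}

\begin{proof}
Let $\Pi_{[v]}$ be the affine $e$-plane through $s([v])$ orthogonal to the kernel of the differential of $N(\cdot)v$ at that point. It depends continuously on $[v]$. By the inverse function theorem and compactness there is $\rho>0$ such that, for large $j$, the map $N_j(\cdot)v$ has exactly one zero $s_j([v])$ in the ball of radius $\rho$ about $s([v])$ in $\Pi_{[v]}$, and $s_j$ is continuous. The map $v\mapsto\Theta_j(s_j([v]))v$ from $S^{2k-1}$ to $\C^{k-1}$ is continuous and odd. By the Borsuk--Ulam theorem it has a zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{models}]
For $1\le k\le l$ let $H_k(w)=(w_{i+j-1})_{i,j=1}^k$ be the Hankel matrix in the first $2k-1$ coordinates. Let $T_k:\C^q\to\C^q$ multiply the vector of the last $k$ coordinates by $H_k$ and fix the other coordinates. Since $2k-1\le q-l$, we have $T_k=T_M$ for the block diagonal matrix $M=\operatorname{diag}(I,H_k)$.

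In each case we give a map $\iota:\C^r\to\C^q$ which, up to the order of the coordinates, is the graph of a polynomial map. Hence $\iota(x')=\alpha(x',0)$ for an automorphism $\alpha$. We put $\mu=T_k\circ\iota$ for a suitable $k$. Since $\alpha$ can be composed with a dilation, it is enough to show that no sequence $f_j\in\cC$ converges to the map $x\mapsto\mu(x')$. Suppose that such a sequence exists.

We use the following normalization. Suppose that a group $t$ of source coordinates occurs among the components of $\mu$, so that $\mu=(t,\mu')$ up to order. After composing the $f_j$ with injective holomorphic maps converging to the identity, we may assume that $f_j=(t,f_j')$ with $f'_j\to\mu'$.

(1) {\bf Submersions.}
Let $k=n-q+1$. The condition $3n\le4q-2$ means that $k\le l$. Take $\iota=\id$ and $\mu=T_k$, and write $x=(t,z,\zeta)\in\C^{q-k}\times\C^k\times\C^{k-1}$. Then $\mu'=H_k(t)z$. For $v\ne0$ the linear map $t\mapsto H_k(t)v\in\C^k$ is surjective. Indeed, its transpose is multiplication by the nonzero polynomial with coefficient vector $v$, which is injective. The matrix $H_k$ is symmetric, so Lemma \ref{BU} applies with $N=H_k$, $s=0$, $N_j=(\di_zf_j')^{T}$ and $\Theta_j=(\di_\zeta f_j')^{T}$. It gives a point where $(\di_zf_j',\di_\zeta f_j')$ has rank less than $k$. So $f_j$ is not a submersion for large $j$.

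(2) {\bf Immersions.}
Let $r=r_0$ and $d=q-r$. If $q=2$, then $d=0$ and we are in case (1). Otherwise $1\le d\le r-1$. For $(t,z)\in\C^{r-1}\times\C$ put
\[
\iota(t,z)=(t,\ z^2,\ t_2z,\dots,t_dz,\ z).
\]
Then $\mu=T_1\circ\iota=(t,z^2,t_2z,\dots,t_dz,t_1z)$ is a Whitney umbrella. The map $\di_z\mu'=(2z,t_2,\dots,t_d,t_1)$ is a linear surjection onto $\C^{d+1}$. For large $j$ the set $\{\di_zf_j'=0\}$, where $f_j$ fails to be an immersion, is therefore near $0$ a nonempty submanifold of codimension $d+1$.

(3) {\bf Maps of constant rank.}
Here $q\ge5$, and we keep $r$, $d$ and $\mu$ from (2). Let $f_j\in\Rk_{r+1}$, and let $\tilde f_j$ be its restriction to $\{x_{r+1}=0\}$. By (2), for large $j$ the set where $\tilde f_j$ is not an immersion has codimension $d+1\ge2$ at one of its points $x$. By the rank theorem, $f_j$ maps a neighborhood of $x$ into an $r$-dimensional submanifold. So near $x$ the same set is the zero set of a single Jacobian determinant, a contradiction.

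(4) {\bf Injective maps.}
Let $r=\lceil q/2\rceil$ and $d=q-r$, so that $1\le d\le r$. For $(t,z)\in\C^{r-1}\times\C$ put
\[
\iota(t,z)=(z^2-1,\ t,\ t_1z,\dots,t_{d-1}z,\ z).
\]
The map $\mu=T_1\circ\iota$ has last component $(z^2-1)z$, and $\mu(0,\pm1)=0$. At these two points $\di_z\mu=(\pm2,0,0,2)$ and $\di_{t_i}\mu=(0,e_i,\pm e_i,0)$, where $e_i$ is the $i$-th basis vector and the third entry is read as $0$ for $i\ge d$. Together these vectors span $\C^q$. So $(x,\tilde x)\mapsto\mu(x)-\mu(\tilde x)$ is a submersion at its zero $((0,1),(0,-1))$. Hence $f_j$ has a double point for large $j$.

(5) {\bf The class $\Imm^+$.}
Let $r=r_0+1$ and $d=q-r$. Since $q\ge5$, we have $1\le d\le r-3$. The source coordinates are $t=(t_1,\dots,t_{r-2})$ and $z=(z_1,z_2)$. Put
\begin{gather*}
t_0=z_1^2+z_2^2-1,\qquad u_i=t_{i-1}z_1+t_iz_2\quad(1\le i\le d+1),\\
\iota(t,z)=(t_0,t_1,\dots,t_{r-2},\ u_3,\dots,u_{d+1},\ z_1,z_2).
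\end{gather*}
The map $T_2$ replaces the last two components by $u_1,u_2$. So, up to order, $\mu=T_2\circ\iota=(t,\mu')$ with $\mu'=(t_0,u_1,\dots,u_{d+1})$. Let $N=\di_z\mu'$. After invertible row operations, the equation $Nv=0$ for $v\in\C^2$ becomes
\begin{equation}\label{sys}
z_1v_1+z_2v_2=0,\qquad t_{i-1}v_1+t_iv_2=0\quad(1\le i\le d+1).
\end{equation}
We construct the map $s:\P^1\to\C^r$ required in Lemma \ref{BU}, with $t_i=0$ for $i>d+1$.

If $v_2\ne0$, the Jacobian matrix of (\ref{sys}) with respect to $z_2,t_1,\dots,t_{d+1}$ is triangular with diagonal entries $v_2$. The system then determines these variables uniquely, as continuous functions of $[v]$ and $z_1$. If $v=(1,0)$, the system reads $z_1=t_0=t_1=\dots=t_d=0$. It has the solution $t=0$, $z=(0,1)$, at which the Jacobian matrix with respect to $z_1,z_2,t_1,\dots,t_d$ is invertible. The implicit function theorem thus defines $s$ on a small closed neighborhood of $[1:0]$. Extend the $z_1$-component of $s$ to a continuous function on $\P^1$, and determine the other components from (\ref{sys}) where $v_2\ne0$. This gives the required map $s$.

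Let $\theta_j$ be the form associated with $f_j\in\Imm_r^+$. Apply Lemma \ref{BU} with $N_j=\di_zf_j'$ and $\Theta_jv=\theta_j(0,v)$. For large $j$ we obtain a nonzero tangent vector $(0,v)$ in $\ker df_j\cap\ker\theta_j$, a contradiction.
\end{proof}

\end{document}
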